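# A short proof of two theorems of Emmanouil and Ren on hierarchical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Emmanouil and Ren proved that two large, hierarchically defined classes of groups have virtually Gorenstein group algebras and satisfy Moore's conjecture, respectively. We deduce both theorems from one observation: the contractibility of an acyclic complex of projective or injective modules can be tested on the subgroups at the base of the hierarchy. Moore's conjecture follows by applying this to a complete resolution. The virtually Gorenstein property follows by applying it to a bar construction. No cotorsion pairs or approximation theorems are used.

## 1. Introduction

Fix a commutative ring $k$, and let $\mathfrak C$ be a class of groups closed under isomorphism. We recall the operations of Kropholler [Kr] and Talelli [T], in the form used in [ER].

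* $\mathbf H\mathfrak C$ is the smallest class that contains $\mathfrak C$ and contains every group acting cellularly on a finite-dimensional contractible CW-complex with all cell stabilizers in the class.
* $G\in\mathbf{LH}\mathfrak C$ if every finitely generated subgroup of $G$ lies in an $\mathbf H\mathfrak C$-subgroup.
* $G\in\Phi\mathfrak C$ if every $kG$-module whose projective dimensions over the $\mathfrak C$-subgroups of $G$ are bounded has finite projective dimension over $kG$. The classes $\Phi_{\rm flat}\mathfrak C$ and $\Phi_{\rm inj}\mathfrak C$ are defined likewise, using flat and injective dimension.

Let $\mathfrak C_{\rm inj}$ be the closure of $\mathfrak C$ under $\mathbf{LH}$ and $\Phi_{\rm inj}$. Let $\mathfrak C_{\rm all}\supseteq\mathfrak C_{\rm inj}$ be its closure under $\mathbf{LH}$, $\Phi$, $\Phi_{\rm flat}$ and $\Phi_{\rm inj}$.

Let $\mathfrak F$ be the class of finite groups. Let $\mathfrak W$ be the class of groups $G$ for which $kG$ is weakly Gorenstein regular, that is, the injective $kG$-modules have bounded flat dimension. In the notation of [ER], $\overline{\mathfrak W}=\mathfrak W_{\rm inj}$ and $\overline{\mathfrak F}\subseteq\mathfrak F_{\rm all}$.

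An acyclic complex $P$ of projective $R$-modules is *totally acyclic* if $\operatorname{Hom}_R(P,Q)$ is acyclic for every projective module $Q$. The cycle modules of such complexes form the class $\operatorname{GProj}(R)$. The class $\operatorname{GInj}(R)$ is defined dually. The ring $R$ is *virtually Gorenstein* if $\operatorname{GProj}(R)^\perp={}^\perp\operatorname{GInj}(R)$, where orthogonals refer to $\operatorname{Ext}^1_R$.

**Theorem A.** *If $G\in\mathfrak W_{\rm inj}$, then $kG$ is virtually Gorenstein. More precisely, both $\operatorname{GProj}(kG)^\perp$ and ${}^\perp\operatorname{GInj}(kG)$ consist of the modules that have finite flat dimension over every $\mathfrak W$-subgroup of $G$.*

**Theorem B.** *Every $G\in\mathfrak F_{\rm all}$ satisfies Moore's conjecture over $k$. That is, let $H\le G$ have finite index, and suppose that each $g\in G\setminus H$ either satisfies $\langle g\rangle\cap H\ne1$ or has finite order invertible in $k$. Then every $kG$-module that is projective over $kH$ is projective.*

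### Previous work

These are the two main theorems of Emmanouil and Ren [ER], and I know of no other proof in this generality.

Theorem A was known earlier for $G\in\mathfrak W$, by Di, Liang and Wang [DLW]. For $k$ of finite global dimension, Kendall [Ke] treated the $\mathbf{LH}$-hierarchy over groups of finite Gorenstein cohomological dimension. Theorem B was known for finite groups [Ch], for $\mathbf H_1\mathfrak F$-groups [ACGK], and for $\mathbf{LH}\mathfrak F$-groups [AM].

The proof of Theorem A in [ER] rests on three bodies of work:

1. the theorems of Emmanouil and Talelli [ET1] that total acyclicity propagates through the hierarchy;
2. the theorems of Šaroch and Šťovíček [SS] on projectively coresolved Gorenstein flat modules and on the completeness of Gorenstein cotorsion pairs;
3. the results of [DLW] and [St], for the base class $\mathfrak W$.

It then passes through the hierarchy once for each orthogonal class. Theorem B needs a further pass.

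Two more recent papers are related to our method. In [ET2], contractibility results for $\overline{\mathfrak F}$-groups are derived from complete cotorsion pairs. Gómez and Pol [GP] work over Noetherian rings of finite global dimension. They show that the finite subgroups of an $\mathbf H\Phi\mathfrak F$-group detect zero objects of its stable module category, and they deduce $\infty$-categorical descent from such detection.

### What is new

The contribution is the proof. We pass through the hierarchy only once, for a statement about contractible complexes in which no Gorenstein module appears (Proposition 4). Theorem B follows in a few lines. An explicit bar complex then reduces Theorem A to the base class, for both orthogonal classes at once (Proposition 6). This reduction holds for any base class, with no subgroup-closure or total acyclicity hypothesis. We also prove the base case directly (Proposition 7).

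None of the inputs 1–3 is assumed, nor is any result of [ER]. Apart from textbook facts, the only result quoted without proof is Chouinard's theorem on finite groups. As in [ER], it is needed only for Theorem B.

## 2. Conventions and three standard lemmas

Differentials raise degree, and $Z^i(X)$ denotes the cycles in $X^i$. Hom complexes are totalized with products, and tensor products with sums. An acyclic complex of projective (injective) modules is contractible exactly when its cycle modules are projective (injective). A complex $X$ is *pure acyclic* if $\operatorname{Hom}(A,X)$ is acyclic for every finitely presented module $A$. A class of modules has the *two-out-of-three property* if it contains all three terms of a short exact sequence whenever it contains two.

Put $DM=\operatorname{Hom}_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$. We use the following textbook facts (see [L, §§4–5]).

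* A module $M$ is flat if and only if it is a direct limit of free modules, if and only if every map from a finitely presented module to $M$ factors through a finitely generated free module.
* $\operatorname{id}DM=\operatorname{fd}M$.
* The map $M\to DDM$ is a pure monomorphism, and a complex $X$ is pure acyclic if $DX$ is contractible.

We identify left and right $kG$-modules by $g\mapsto g^{-1}$. The action on $\otimes=\otimes_k$ and $\operatorname{Hom}_k$ is diagonal, so $k[G/H]\otimes M\cong\operatorname{Ind}_H^GM$. Restriction to a subgroup preserves projectives and injectives. If $W$ is a $k$-free $kG$-module, then tensor–Hom adjunction shows that $W\otimes-$ preserves projectives and $\operatorname{Hom}_k(W,-)$ preserves injectives.

The next three lemmas are known, and the last two hold over any ring. Their short proofs are included in the appendix.

**Lemma 1** (a form of Eklof's lemma). *Let $(T_\alpha)_{\alpha\le\lambda}$ be a well-ordered inverse system of complexes, with $T_0=0$ and $T_\beta=\varprojlim_{\alpha<\beta}T_\alpha$ at limit ordinals. If each $T_{\alpha+1}\to T_\alpha$ is surjective with acyclic kernel, then $T_\lambda$ is acyclic.*

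**Lemma 2** (cf. [Gi, Proposition 3.1]). *Let $I$ be a complex of injective modules. The class of modules $M$ for which $\operatorname{Hom}(M,I)$ is acyclic has the two-out-of-three property and is closed under direct sums and direct limits.*

**Lemma 3** ([BGH, Appendix A], extending [N] and [BG]). *If $P$ is a complex of projective modules and $X$ is pure acyclic, then $\operatorname{Hom}(P,X)$ is acyclic. In particular, a pure acyclic complex of projective modules is contractible.*

## 3. Detecting contractibility

This is the only section in which the definitions of the operations are used. The cellular chain argument is Kropholler's [Kr].

**Proposition 4.** *Let $X$ be an acyclic complex of $kG$-modules that is contractible over every $\mathfrak C$-subgroup of $G$. Then $X$ is contractible in each of the following cases:*

1. *$X$ consists of injective modules and $G\in\mathfrak C_{\rm inj}$;*
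2. *$X$ consists of projective modules and $G\in\mathfrak C_{\rm all}$.*

*Proof.* Call a subgroup $S\le G$ *good* if $X$ is contractible over $kS$. Subgroups of good subgroups are good. Put $I=X$ in case 1 and $I=DX$ in case 2. Then $I$ is an acyclic complex of injectives, and $S$ is good if and only if $I$ is contractible over $kS$. In case 2 this follows from Lemma 3.

Let $\mathfrak G$ be the class of groups all of whose isomorphic copies in $G$ are good. It contains $\mathfrak C$, so it suffices to show that it is closed under the relevant operations. Fix $S\le G$.

*The operation $\mathbf{LH}$.* Let $\mathcal A$ be the class of $kS$-modules $M$ for which $\operatorname{Hom}_{kS}(M,I)$ is acyclic. By adjunction, it contains every module induced from a good subgroup of $S$. By Lemma 2, it therefore contains every $kS$-module $M$ in each of the following situations.

* $S$ acts cellularly on a finite-dimensional contractible complex with good stabilizers. The augmented cellular chain complex is $k$-split. Tensoring it with $M$ gives a finite resolution of $M$ by direct sums of modules induced from stabilizers.
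* Every finitely generated subgroup $S'\le S$ is good. Here $M=\varinjlim_{S'}\operatorname{Ind}_{S'}^SM$.

In either situation, taking $M=Z^i(I)$ shows that $I^{i-1}\to Z^i(I)$ splits for all $i$, so $S$ is good. The first situation gives $\mathbf H\mathfrak G=\mathfrak G$. The second then gives $\mathbf{LH}\mathfrak G=\mathfrak G$.

*The operations $\Phi$.* Put $Z=\prod_iZ^i(I)$. This module is injective over every good subgroup. Hence, if $S\in\Phi_{\rm inj}\mathfrak G$, then $\operatorname{id}_{kS}Z\le m$ for some integer $m\ge0$.

The same conclusion holds in case 2 if $S\in\Phi\mathfrak G$ or $S\in\Phi_{\rm flat}\mathfrak G$. Indeed, $\bigoplus_iZ^i(X)$ is projective over every good subgroup, so it has finite flat dimension over $kS$, and its dual is $Z$.

Now $Z^i(I)$ is an $m$-th cosyzygy of the summand $Z^{i-m}(I)$ of $Z$. It is therefore injective over $kS$ for every $i$, and $S$ is good. ∎

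## 4. Moore's conjecture

**Corollary 5.** *Let $G\in\mathfrak C_{\rm all}$. If a $kG$-module $M$ is projective over a subgroup $H$ of finite index and over every $\mathfrak C$-subgroup, then $M$ is projective.*

*Proof.* We use a standard construction of complete resolutions (cf. [CK]). Let $W$ be the quotient of $k[G/H]$ by the span of the sum of all cosets. It is $k$-free. Putting $M_i=W^{\otimes i}\otimes M$, we have exact sequences
$$0\to M_i\to k[G/H]\otimes M_i\to M_{i+1}\to0\qquad(i\ge0).$$
The middle terms $\operatorname{Ind}_H^GM_i$ are projective. Splice these sequences with a projective resolution of $M$ to get an acyclic complex of projectives.

Its cycle modules are the $M_i$ and the syzygies of $M$, all of which are projective over every $\mathfrak C$-subgroup. By Proposition 4 the complex is contractible, so $M$ is projective. ∎

**Proof of Theorem B.** Let $M$ be projective over $kH$, and hence over $k$. Chouinard's theorem [Ch] says that a module over the group ring of a finite group, with any coefficient ring, is projective if it is projective over every elementary abelian subgroup. By this and Corollary 5, it suffices to show that $M$ is projective over each finite elementary abelian $p$-subgroup $E\le G$.

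This is clear if $E\le H$. Otherwise, an element $g\in E\setminus H$ has order $p$ and $\langle g\rangle\cap H=1$. So $p$ is invertible in $k$, and $M$ is projective over $kE$ by averaging. ∎

## 5. Reduction to the base class

For a ring $R$, define two classes of left modules:
$$\begin{aligned}
\mathcal U(R)&=\{M:\operatorname{Hom}_R(P,M)\text{ is acyclic for every acyclic complex }P\text{ of projectives}\},\\
\mathcal V(R)&=\{M:\operatorname{Hom}_R(M,I)\text{ is acyclic for every acyclic complex }I\text{ of injectives}\}.
\end{aligned}$$
Both have the two-out-of-three property. The first contains the injective modules, and the second contains the projective modules.

We test against all acyclic complexes because these are visibly stable under restriction and under the constructions below. Total acyclicity will be a consequence.

**Proposition 6.** *Let $G\in\mathfrak C_{\rm inj}$. A $kG$-module $M$ lies in $\mathcal U(kG)$ if and only if it lies in $\mathcal U(kH)$ for every $\mathfrak C$-subgroup $H$. The same holds for $\mathcal V$.*

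*Proof.* "Only if" follows by adjunction: induction preserves acyclic complexes of projectives, and coinduction preserves acyclic complexes of injectives.

For the converse, let $\Delta=\coprod_HG/H$, where $H$ runs over the $\mathfrak C$-subgroups. Let $B$ be the augmented bar complex of this $G$-set. Thus $B_n=k[\Delta^n]$ sits in degree $-n$ for $n\ge0$, with $B_0=k$, and
$$d(x_1,\dots,x_n)=\sum_j(-1)^{j-1}(x_1,\dots,\widehat{x_j},\dots,x_n).$$
It has two properties.

* (a) $B$ is contractible over every $\mathfrak C$-subgroup $H$. Indeed, $H$ fixes a point of $\Delta$, and inserting that point as first coordinate is an $H$-equivariant contraction.
* (b) For $n\ge1$ we have $B_n=k[\Delta]\otimes B_{n-1}\cong\bigoplus_H\operatorname{Ind}_H^GB_{n-1}$.

We treat $\mathcal U$ and $\mathcal V$ in parallel. Let $P$, respectively $I$, be an acyclic complex of projective, respectively injective, $kG$-modules. Put
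$$Y=\operatorname{Hom}_k(P,M),\qquad\text{respectively}\qquad Y=\operatorname{Hom}_k(M,I).$$
For any subgroup $S\le G$ and any complex $C$ of $kS$-modules, adjunction identifies $\operatorname{Hom}_{kS}(C,Y)$ with
$$\operatorname{Hom}_{kS}(C\otimes P,M),\qquad\text{respectively}\qquad\operatorname{Hom}_{kS}(M,\operatorname{Hom}_k(C,I)).\tag{1}$$
Our goal is therefore to show that $\operatorname{Hom}_{kG}(B_0,Y)$ is acyclic. The sequence $0\to B_0\to B\to B/B_0\to0$ is degreewise split, so the following two claims suffice.

*Claim 1: $\operatorname{Hom}_{kG}(B,Y)$ is acyclic.* Since $B_n$ is $k$-free, $B_n\otimes P$ is an acyclic complex of projectives and $\operatorname{Hom}_k(B_n,I)$ is an acyclic complex of injectives. The same holds for $B\otimes P$ and $\operatorname{Hom}_k(B,I)$. For their acyclicity, filter $B$ by the subcomplexes $B_{\le n}$ and use exactness of direct limits, respectively Lemma 1.

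By (a), these two complexes are contractible over every $\mathfrak C$-subgroup. By Proposition 4, they are contractible over $kG$. Now apply (1).

*Claim 2: $\operatorname{Hom}_{kG}(B/B_0,Y)$ is acyclic.* For $n\ge1$, property (b) gives
$$\operatorname{Hom}_{kG}(B_n,Y)\cong\prod_H\operatorname{Hom}_{kH}(B_{n-1},Y).$$
Each factor is acyclic by (1) and the hypothesis on $M$. Apply Lemma 1 to the tower $\operatorname{Hom}_{kG}(B_{\le n}/B_0,Y)$. ∎

## 6. The base class, and the proof of Theorem A

The next statement is essentially known [DLW, SS, St]. We prove it directly.

**Proposition 7.** *Suppose that all injective left and right $R$-modules have flat dimension at most $n$. Then*
$$\mathcal U(R)=\mathcal V(R)=\{M:\operatorname{fd}M<\infty\}.$$

*Proof.* **Step 1: if $\operatorname{fd}M<\infty$, then $M\in\mathcal V(R)$.** By Lemma 2, $\mathcal V(R)$ contains all direct limits of free modules, hence all flat modules. Now use two-out-of-three.

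**Step 2: if $\operatorname{fd}M<\infty$, then $M\in\mathcal U(R)$.** By hypothesis, finite injective dimension implies finite flat dimension, on either side. Hence $DM$, and then $DDM$, have finite injective and flat dimensions. So $DDM/M$ again has finite flat dimension. Iterating gives a pure acyclic complex
$$0\to M\to E^0\to E^1\to\cdots$$
in which each $E^i$ has finite injective dimension and therefore lies in $\mathcal U(R)$.

Let $P$ be an acyclic complex of projectives. Lemma 1, applied to the tower $\operatorname{Hom}(P,E/E^{\ge m})$, shows that $\operatorname{Hom}(P,E)$ is acyclic. By Lemma 3, the map $\operatorname{Hom}(P,M)\to\operatorname{Hom}(P,E)$ has acyclic cone. Thus $\operatorname{Hom}(P,M)$ is acyclic.

**A construction** (cf. [GG]). Let $N=N^0$ be a left or right module. Choose exact sequences $0\to N^i\to J^i\to N^{i+1}\to0$ with $J^i$ injective, and a projective resolution of each $N^i$. The horseshoe lemma gives exact sequences of $n$-th syzygies
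$$0\to\Omega^nN^i\to F^i\to\Omega^nN^{i+1}\to0\qquad(i\ge0).$$
Each $F^i$ is an $n$-th syzygy of $J^i$, so it is flat. Splicing with a projective resolution of $\Omega^nN$ gives an acyclic complex $F_N$ of flat modules with $Z^0(F_N)=\Omega^nN$.

**Step 3: if $M\in\mathcal V(R)$, then $\operatorname{fd}M\le n$.** For any right module $N$, the complex $DF_N$ is an acyclic complex of injectives. So $D(F_N\otimes_RM)=\operatorname{Hom}_R(M,DF_N)$ is acyclic. Hence
$$\operatorname{Tor}_{n+1}^R(N,M)=H^{-2}(F_N\otimes_RM)=0.$$

**Step 4: if $M\in\mathcal U(R)$, then $\operatorname{fd}M\le n$.** Put $F=F_M$ and $Z=Z^0(F)=\Omega^nM$. By Step 2 and two-out-of-three, $Z\in\mathcal U(R)$. To show that $Z$ is flat, let $u^0:A^0\to Z$ be any map with $A^0$ finitely presented. We factor it through a finitely generated free module.

Suppose $u^i:A^i\to Z^i(F)\subseteq F^i$ is given, with $A^i$ finitely presented. Since $F^i$ is flat, this map factors as
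$$A^i\xrightarrow{\ a^i\ }Q^i\xrightarrow{\ \varphi^i\ }F^i$$
with $Q^i$ finitely generated and free. Put $A^{i+1}=\operatorname{coker}a^i$, and let $u^{i+1}$ be induced by $d\varphi^i$. Also choose a surjection $\pi:Q^{-1}\to A^0$ from a free module, and lift $u^0\pi$ to $\varphi^{-1}:Q^{-1}\to F^{-1}$. We obtain a chain map $\varphi:Q\to F$, where $Q$ starts in degree $-1$ and has differentials $Q^{i-1}\twoheadrightarrow A^i\to Q^i$.

Next we kill the homology of $Q$. For each homogeneous cycle $z$, adjoin a free generator $e_z$ with $de_z=z$. Since $F$ is acyclic, we can choose $\varphi(e_z)$ with $d\varphi(e_z)=\varphi(z)$. Repeat this countably many times and take the union. This extends $\varphi$ to an acyclic complex of free modules $P\supseteq Q$.

The map $d\varphi^{-1}:P^{-1}\to Z$ is a cycle of the acyclic complex $\operatorname{Hom}(P,Z)$. So it equals $hd$ for some $h:P^0\to Z$. Restricting to $Q^{-1}$ gives $u^0\pi=ha^0\pi$. Thus $u^0=ha^0$ factors through $Q^0$. ∎

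**Proof of Theorem A.** Since $kH\cong(kH)^{\rm op}$, Proposition 7 applies to $kH$ for every $H\in\mathfrak W$. Proposition 6 then gives
$$\mathcal U(kG)=\{M:\operatorname{fd}_{kH}M<\infty\text{ for every }\mathfrak W\text{-subgroup }H\}=\mathcal V(kG).$$
Projective modules lie in $\mathcal V(kG)$, hence in $\mathcal U(kG)$. This says that every acyclic complex $P$ of projectives is totally acyclic. The cohomology groups of $\operatorname{Hom}_{kG}(P,M)$ are the groups $\operatorname{Ext}^1_{kG}(Z^i(P),M)$ for $i\in\mathbb Z$. Therefore $\mathcal U(kG)=\operatorname{GProj}(kG)^\perp$.

Dually, injective modules lie in $\mathcal U(kG)$, hence in $\mathcal V(kG)$. So every acyclic complex of injectives is totally acyclic, and $\mathcal V(kG)={}^\perp\operatorname{GInj}(kG)$. ∎

**Remark.** The same arguments give general closure statements, as in [ER]. By Proposition 6, the class of groups with $\mathcal U(kG)=\mathcal V(kG)$ is closed under $\mathbf{LH}$ and $\Phi_{\rm inj}$. By Corollary 5, the class of groups satisfying Moore's conjecture over $k$ is closed under all four operations, since Moore's condition passes from $(G,H)$ to $(S,S\cap H)$ for every $S\le G$.

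## Appendix: proofs of the standard lemmas

**Proof of Lemma 1.** Let $z\in T_\lambda$ be a cycle, with images $z_\alpha\in T_\alpha$. We choose compatible elements $b_\alpha$ with $db_\alpha=z_\alpha$. At a limit ordinal, take the limit of the earlier choices. Given $b_\alpha$, lift it to $b\in T_{\alpha+1}$. Then $z_{\alpha+1}-db$ is a cycle in the kernel of $T_{\alpha+1}\to T_\alpha$, so it equals $dc$ with $c$ in that kernel. Put $b_{\alpha+1}=b+c$. In the end, $z=db_\lambda$. ∎

**Proof of Lemma 2.** Call the class $\mathcal A$. The functor $\operatorname{Hom}(-,I)$ is exact and turns sums into products, so only direct limits need an argument. Closure under direct limits follows from closure under well-ordered ones [AR, 1.6–1.7].

Let $(M_\alpha)_{\alpha<\lambda}$ be a well-ordered direct system in $\mathcal A$. For $\beta\le\lambda$, put $L_\beta=\varinjlim_{\alpha<\beta}M_\alpha$, and define $K_\beta$ by the exact sequence
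$$0\to K_\beta\to\bigoplus_{\alpha<\beta}M_\alpha\to L_\beta\to0.$$
By induction on $\lambda$, we may assume that $L_\beta\in\mathcal A$ for $\beta<\lambda$.

The $K_\beta$ form a continuous ascending chain with $K_0=0$. Since $L_{\beta+1}=M_\beta$, forgetting the last coordinate is an isomorphism $K_{\beta+1}\to\bigoplus_{\alpha<\beta}M_\alpha$ that is the identity on $K_\beta$. Hence $K_{\beta+1}/K_\beta\cong L_\beta\in\mathcal A$. Lemma 1, applied to $\operatorname{Hom}(K_\beta,I)$, gives $K_\lambda\in\mathcal A$. Two-out-of-three gives $L_\lambda\in\mathcal A$. ∎

**Proof of Lemma 3.** We follow the strategy of [BGH]. By Eilenberg's swindle, we may add a contractible complex to $P$ so that all its terms become free. Fix bases.

Starting from one basis element, take the basis elements occurring in its differential, then those occurring in their differentials, and so on. They span a subcomplex that is finitely generated in each degree and zero in sufficiently low degrees. Adding these subcomplexes one at a time gives a continuous, degreewise split filtration of $P$. By Lemma 1, we may therefore assume that each $P^i$ is finitely generated and free, and that $P^i=0$ for $i\ll0$.

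Each $P^j/dP^{j-1}$ is now finitely presented, so pure acyclicity gives:

$(*)$ If $v:P^j\to X^m$ satisfies $vd=0$ and $dv=0$, then $v=dw$ for some $w$ with $wd=0$.

Since we may shift $X$, it suffices to show that every chain map $f:P\to X$ is null-homotopic. Suppose $f$ vanishes in degrees below $i$. By $(*)$, we have $df^{i+1}=dg$ with $gd=0$. By projectivity, $f^{i+1}-g=dt$ for some $t:P^{i+1}\to X^i$. Then $v=f^i-td$ satisfies $vd=df^{i-1}=0$ and $dv=gd=0$. By $(*)$ again, $f^i=ds+td$ with $sd=0$.

The homotopy with the two components $s$ and $t$ thus changes $f$ into a map vanishing in degrees at most $i$. Repeat for $i+1,i+2,\dots$. At most two of these homotopies are nonzero on any $P^j$, so their sum is defined, and it is a null-homotopy of $f$. For the last assertion, take $X=P$ and $f$ the identity. ∎
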